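# A Short Proof of Convergence for Gradient Flows in the Gromov-Wasserstein Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur showed that minimizing movements for the inner product Gromov-Wasserstein (IGW) distance converge at rate $O(\sqrt\tau)$ in the step size $\tau$. The limit solves a continuity equation whose velocity is a nonlocal transform of the Wasserstein gradient. We give a short, self-contained proof of their theorem. The rate follows from a telescoping sum over two nested partitions. The equation follows by identifying the velocity at each fixed time and applying Fatou's lemma. The argument uses no duality, no optimal transport maps, and no Young measures. It also removes the restriction to a short time interval.

## 1. Introduction

Jordan, Kinderlehrer, and Otto [5] constructed solutions of the Fokker-Planck equation by repeatedly minimizing an energy penalized by the squared 2-Wasserstein distance $\mathsf W_2$. Other distances lead to other evolutions. When the internal structure of a distribution matters more than its orientation, it is natural to use a Gromov-Wasserstein distance [7, 9].

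### 1.1. Gromov-Wasserstein Gradient Flows

The IGW distance between $\mu,\nu\in\mathcal P_2(\mathbb R^d)$ is given by
$$
\mathsf{IGW}(\mu,\nu)^2=\inf_{\pi}\iint|\langle x,x'\rangle-\langle y,y'\rangle|^2\,d\pi(x,y)\,d\pi(x',y'),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Zhang et al. [12] studied the implicit Euler scheme for a functional $\mathsf F$ in this distance, with each iterate rotated into alignment with the previous one. Their main result [12, Theorem 4.1] states that on a short time interval the scheme converges, at rate $O(\sqrt\tau)$, to a solution of
$$
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\qquad v_t=-\mathcal L_{\rho_t}^{-1}[\nabla\delta\mathsf F(\rho_t)].
$$
Here $\delta\mathsf F$ is the first variation and $\mathcal L$ is the mobility operator, defined in Section 4.

### 1.2. Contributions

We prove this theorem under the same assumptions, on every bounded time interval. Three changes shorten the proof.

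1. **The rate comes from a telescoping sum.** We establish a variational inequality that requires neither a small step nor a nearby test measure. Adding it over one coarse step and the corresponding fine steps gives a scalar recursion for the error. This replaces the two-parameter error function, the differential Grönwall argument, and the smallness conditions of [12]. It also yields $\mathsf W_2$-compactness directly, so no preliminary weak limit is needed.

2. **The optimality condition comes from expanding a square.** We define the discrete velocity as a conditional expectation under an optimal coupling. This removes IGW duality, Brenier's theorem, and Gromov-Monge maps from the argument.

3. **The limit is taken at fixed times.** At each time, a bounded subsequence of discrete velocities has only one possible weak limit. Fatou's lemma then handles the time integral. This replaces the space-time Young measures, the limits of their nonlocal products, and the appeal to [2, Theorem 11.1.6].

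No result of [12] is used in the proof of the theorem.

### 1.3. Literature Review

The scheme, the assumptions, and the mobility operator are those of [12], whose proof follows the methods of Ambrosio, Gigli, and Savaré [2]. Karumanchi, Goldfeld, Kato, and Zhang [6] adapted that proof to the Gaussian relative entropy. We know of no other proof. It is noted in [6] that the appeal to [2, Theorem 11.1.6] appears to give only an element of the limiting subdifferential. We instead apply the regularity assumption directly to $\mathsf W_2$-convergent sequences.

Several of our ingredients have earlier sources. The view of Gromov-Wasserstein distances as $L^2$ distances between kernels is developed by Sturm [9]. Lemma 3.1 is a form of [12, Lemma 3.2], and matrix versions are known in low-rank optimization [4, 10]. The computation for nearby measures in Lemma 4.2 condenses [12, Lemmas 3.3 and 4.3]. Absolute continuity is used in [12, Section 10.3] to exclude degenerate covariances when the flow is restarted, and we use the same observation at the outset.

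Summing discrete variational inequalities over dyadic partitions is the method of Ambrosio and Gigli [1]; see also [3]. We adapt it to arbitrary refinements and to the error terms that IGW produces. Rossi and Savaré [8] identify limiting velocities through their weak limit points at fixed times, using Young measures. Our Fatou argument is an elementary substitute for the case of a unique limit point.

## 2. Background and Preliminaries

### 2.1. Notation

For $\mu\in\mathcal P_2(\mathbb R^d)$, set $\Sigma_\mu=\int xx^\top d\mu$. For a random vector or scalar $X$, set $\|X\|_2=(\mathbb E\|X\|^2)^{1/2}$ and $\Sigma_X=\mathbb E[XX^\top]$. We write $\|v\|_\mu$ for the norm of $L^2(\mu;\mathbb R^d)$ and $T_\sharp\mu$ for a pushforward. The subscript $\mathrm F$ indicates the Frobenius norm or inner product. Positive semidefinite (PSD) and positive definite matrices are understood to be symmetric, and $A\succeq B$ means that $A-B$ is PSD.

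### 2.2. Optimal Transport

We use three standard facts [11, Chapter 1 and Theorems 6.9, 6.18].

- Two couplings with a common marginal can be glued into a triple $(X,Y,Z)$, with $Y$ and $Z$ conditionally independent given the common variable $X$.
- The space $(\mathcal P_2(\mathbb R^d),\mathsf W_2)$ is complete.
- Convergence in $\mathsf W_2$ is equivalent to weak convergence together with uniform integrability of $\|x\|^2$.

### 2.3. Inner Product Gromov-Wasserstein Distance

Let primes denote an independent copy of all the random variables under consideration, and put $G_X=\langle X,X'\rangle$. Then
$$
\mathsf{IGW}(\mu,\nu)=\min_{X\sim\mu,\;Y\sim\nu}\|G_X-G_Y\|_2 .
$$
The cost is weakly lower semicontinuous in the law of $(X,Y)$, because its square is the integral of a nonnegative continuous function against the product of that law with itself. The minimum therefore exists by Prokhorov's theorem. We call a minimizer an *optimal pair*. Gluing and Minkowski's inequality give the triangle inequality. The distance is invariant under the orthogonal group $\mathrm O(d)$ in each argument.

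For square-integrable random vectors, expansion in coordinates gives
$$
\mathbb E\big[\langle A,B'\rangle\langle C,D'\rangle\big]=\big\langle\mathbb E[AC^\top],\mathbb E[BD^\top]\big\rangle_{\mathrm F}. \tag{1}
$$
In particular, $\|G_X\|_2=\|\Sigma_X\|_{\mathrm F}$, and
$$
\|\langle A,B'\rangle\|_2\le\|A\|_2\|B\|_2,\qquad \|G_X\|_2\le\|X\|_2^2\le\sqrt d\,\|G_X\|_2. \tag{2}
$$
It follows that second moments are bounded on IGW balls. Also $\|G_X-G_Y\|_2\le(\|X\|_2+\|Y\|_2)\|X-Y\|_2$, so $\mathsf W_2$-convergence implies IGW convergence.

### 2.4. Subdifferential Calculus

Let $\mathsf F:\mathcal P_2(\mathbb R^d)\to\mathbb R\cup\{+\infty\}$ have domain $\mathrm{Dom}(\mathsf F)=\{\mathsf F<\infty\}$.

**Definition 2.1 (Fréchet subdifferential).** For $\mu\in\mathrm{Dom}(\mathsf F)$, the set $\partial\mathsf F(\mu)$ consists of the fields $\xi\in L^2(\mu;\mathbb R^d)$ such that
$$
\mathsf F((\mathrm{id}+\zeta)_\sharp\mu)-\mathsf F(\mu)\ge\int\langle\xi,\zeta\rangle\,d\mu+o(\|\zeta\|_\mu)\qquad\text{as }\|\zeta\|_\mu\to0 .
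$$

Suppose that $\nu_k\to\nu$ in $\mathsf W_2$. Fields $u_k\in L^2(\nu_k;\mathbb R^d)$ *converge weakly* to $u\in L^2(\nu;\mathbb R^d)$ if
$$
\int\langle\zeta,u_k\rangle\,d\nu_k\to\int\langle\zeta,u\rangle\,d\nu\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^d). \tag{3}
$$

**Definition 2.2 (Regularity).** The functional $\mathsf F$ is *regular* if the following holds. Whenever $\nu_k\to\nu$ in $\mathsf W_2$, the values $\mathsf F(\nu_k)$ have a finite limit, and $\xi_k\in\partial\mathsf F(\nu_k)$ converge weakly to $\xi$ with bounded norms, we have $\xi\in\partial\mathsf F(\nu)$ and $\mathsf F(\nu_k)\to\mathsf F(\nu)$.

This is [2, Definition 10.1.4], read with the convention of [12]. There $\partial\mathsf F$ always denotes the set in Definition 2.1, whose elements [2] calls strong subdifferentials; see [12, Definition 2.2 and Proposition 4.7].

The next lemma is standard (cf. [2, Theorem 5.4.4]). All lemmas are proved in Section 6.

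**Lemma 2.1 (Weak compactness).** If $\nu_k\to\nu$ in $\mathsf W_2$ and $\limsup_k\|u_k\|_{\nu_k}\le M<\infty$, then a subsequence of $u_k$ converges weakly to some $u$ with $\|u\|_\nu\le M$. Along this subsequence, (3) holds for every continuous $\zeta$ of at most linear growth.

## 3. Wasserstein Comparison and Generalized Geodesics

Call $(X,Y)$ *aligned* if $\mathbb E[XY^\top]$ is PSD. Suppose that $(X,Y)$ is optimal for $(\mu,\nu)$ and that $\mathbb E[XY^\top]=U\Lambda V^\top$ is a singular value decomposition. With $O=UV^\top$, the pair $(X,OY)$ is optimal for $(\mu,O_\sharp\nu)$. It is also aligned, since $\mathbb E[X(OY)^\top]=U\Lambda U^\top$. Let $\mathcal O_{\mu,\nu}$ be the set of all matrices $O$ obtained in this way.

**Lemma 3.1 (Comparison for aligned pairs).** Let $(X,Y)$ be aligned, with $\Sigma_X,\Sigma_Y\succeq cI$ for some $c>0$. Then
$$
\sqrt c\,\|X-Y\|_2\le\|G_X-G_Y\|_2 .
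$$
If moreover $\|G_X-G_Y\|_2\le c$, then $\mathbb E[XY^\top]\succeq\frac c2I$.

**Definition 3.1 (Generalized IGW geodesic).** Let $(X,Y,Z)$ be obtained by gluing two optimal pairs for which $\mathbb E[XY^\top]$ and $\mathbb E[XZ^\top]$ are positive definite. The laws $\nu_s$ of $Y_s=(1-s)Y+sZ$, $s\in[0,1]$, form a *generalized IGW geodesic* based at the law of $X$.

## 4. IGW Gradient Flows

We work under the hypotheses of [12].

**Assumption 1 (Objective and initialization).** The initial measure $\mu_0\in\mathrm{Dom}(\mathsf F)$ has nonsingular $\Sigma_{\mu_0}$, and the following hold.

(i) $\mathsf F$ is $\mathrm O(d)$-invariant and weakly lower semicontinuous, and $\mathsf F^\star=\inf\mathsf F>-\infty$.

(ii) $\mathsf F$ is regular, and every measure in $\mathrm{Dom}(\mathsf F)$ has a Lebesgue density.

(iii) For some $\lambda\in\mathbb R$, every generalized IGW geodesic with base and endpoints in $\mathrm{Dom}(\mathsf F)$ satisfies
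$$
\mathsf F(\nu_s)\le(1-s)\mathsf F(\nu_0)+s\mathsf F(\nu_1)-\lambda s(1-s)\|G_Z-G_Y\|_2^2 .
$$

**Assumption 2 (Differentiability).** $\mathsf F$ has a first variation $\delta\mathsf F$, and $\partial\mathsf F(\mu)=\{\nabla\delta\mathsf F(\mu)\}$ for all $\mu\in\mathrm{Dom}(\mathsf F)$.

**Minimizing movement scheme.** Fix a horizon $\delta>0$ and $n\in\mathbb N$, and let $\tau=\delta/n$. A *discrete solution* is a sequence $\mu_0,\dots,\mu_n$ with
$$
\tilde\mu_i\in\operatorname*{argmin}_{\mu\in\mathcal P_2(\mathbb R^d)}\Big\{\mathsf F(\mu)+\frac{\mathsf{IGW}(\mu,\mu_{i-1})^2}{2\tau}\Big\},\qquad \mu_i=O_\sharp\tilde\mu_i,\quad O\in\mathcal O_{\mu_{i-1},\tilde\mu_i}. \tag{4}
$$
By invariance, $\mu_i$ is itself a minimizer. By Section 3, $(\mu_{i-1},\mu_i)$ has an aligned optimal pair, which we denote by $(X_i,Y_i)$. For each $n$, choose any discrete solution and set $\bar\rho_n(t)=\mu_{\lceil t/\tau\rceil}$.

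**Mobility operator.** For $v\in L^2(\mu;\mathbb R^d)$, define
$$
L_\mu(v)=\int x\,v(x)^\top d\mu(x),\qquad \mathcal L_\mu[v](x)=2\Sigma_\mu v(x)+2L_\mu(v)x .
$$
Let $\mathcal I_\mu$ be the closed subspace of fields $v$ for which $L_\mu(v)$ is symmetric.

**Lemma 4.1 (Inverse mobility).** If $\Sigma_\mu$ is nonsingular, then $\mathcal L_\mu$ maps $\mathcal I_\mu$ bijectively onto itself. If $\mathsf F$ is $\mathrm O(d)$-invariant, then $\partial\mathsf F(\mu)\subset\mathcal I_\mu$.

We write $\mathcal L_\mu^{-1}$ for the inverse on $\mathcal I_\mu$. It is the operator denoted $\mathcal L^{-1}_{\Sigma_\mu,\mu}$ in [12].

**Theorem 4.1 (IGW gradient flow).** Under Assumptions 1 and 2, the scheme (4) is well defined for every $\delta>0$ and $n\in\mathbb N$, and the following statements hold.

1. **Convergence.** There are a $\mathsf W_2$-continuous curve $\rho:[0,\delta]\to\mathrm{Dom}(\mathsf F)$ with $\rho_0=\mu_0$ and a constant $C=C(\mathsf F,\mu_0,\delta)$ such that
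$$
\sup_{t\in[0,\delta]}\mathsf{IGW}(\bar\rho_n(t),\rho_t)\le C\sqrt\tau\qquad\text{for every }n.
$$
A subsequence of $\bar\rho_n$ converges to $\rho$ uniformly in $\mathsf W_2$.

2. **Limiting solution.** For every $t\in[0,\delta]$, the matrix $\Sigma_{\rho_t}$ is nonsingular and $\nabla\delta\mathsf F(\rho_t)\in\mathcal I_{\rho_t}$. The field
$$
v_t=-\mathcal L_{\rho_t}^{-1}[\nabla\delta\mathsf F(\rho_t)] \tag{5}
$$
is square-integrable with respect to $d\rho_t\,dt$, and $\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0$ in the sense of distributions on $[0,\delta]\times\mathbb R^d$.

Theorem 4.1 of [12] is the case $\delta<\frac{(1-1/\sqrt2)\lambda_{\min}(\Sigma_{\mu_0})}{2^{5/4}(\mathsf F(\mu_0)-\mathsf F^\star)}$.

Sections 4.1–4.3 prove the first statement, and Sections 4.4–4.5 prove the second. Throughout,
$$
\Delta=\mathsf F(\mu_0)-\mathsf F^\star,\qquad R=\sqrt{2\delta\Delta},\qquad \mathcal K=\{\mu:\mathsf F(\mu)\le\mathsf F(\mu_0),\ \mathsf{IGW}(\mu,\mu_0)\le R\}.
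$$
The set $\mathcal K$ is $\mathrm O(d)$-invariant and does not depend on $n$.

### 4.1. Existence and stepwise estimates

**Proposition 4.1 (A priori bounds).** There is $c>0$ such that $\Sigma_\mu\succeq cI$ for all $\mu\in\mathcal K$. Discrete solutions exist, stay in $\mathcal K$, and have nonincreasing energy. The step lengths $a_i=\mathsf{IGW}(\mu_{i-1},\mu_i)$ satisfy
$$
\sum_{i=1}^na_i^2\le2\tau\Delta,\qquad \sum_{i=j+1}^ka_i\le\sqrt{2(k-j)\tau\Delta},\qquad \|Y_i-X_i\|_2\le\frac{a_i}{\sqrt c}. \tag{6}
$$

*Proof.* By (2), $\mathcal K$ is contained in $\mathcal K'=\{\mu:\mathsf F(\mu)\le\mathsf F(\mu_0),\ \operatorname{tr}\Sigma_\mu\le M\}$ for some finite $M$. This set is weakly compact. The function $(\mu,\theta)\mapsto\int\langle\theta,x\rangle^2d\mu$ is lower semicontinuous on $\mathcal K'\times\mathbb S^{d-1}$. It is positive there, because each $\mu\in\mathcal K'$ has a density. Let $c$ be its minimum.

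Given $\mu_{i-1}\in\mathrm{Dom}(\mathsf F)$, minimize $\mathsf F(\operatorname{law}Y)+\|G_Y-G_X\|_2^2/(2\tau)$ over joint laws with $X\sim\mu_{i-1}$. Since $\mathsf F\ge\mathsf F^\star$, (2) shows that a minimizing sequence has bounded second moments. Prokhorov's theorem and lower semicontinuity give a minimizer, whose second marginal solves the problem in (4).

Comparing $\mu_i$ with $\mu_{i-1}$ in (4) yields $a_i^2\le2\tau(\mathsf F(\mu_{i-1})-\mathsf F(\mu_i))$. Summation and the Cauchy-Schwarz inequality give the first two bounds in (6). Hence $\mu_i\in\mathcal K$, and Lemma 3.1 gives the third. ∎

### 4.2. Comparison of nested partitions

Convexity enters only through the following inequality. Set $\kappa=2\max\{|\lambda|,\,1/c,\,\Delta/c^2\}$.

**Lemma 4.2 (Variational inequality).** For every step of a discrete solution and every $\nu\in\mathcal K$, with $a=a_i$ and $r=\mathsf{IGW}(\mu_{i-1},\nu)$,
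$$
\mathsf{IGW}(\mu_i,\nu)^2-r^2\le2\tau\big(\mathsf F(\nu)-\mathsf F(\mu_i)\big)+\kappa(\tau+a)(a+r)^2 .
$$

**Proposition 4.2 (Cauchy bound).** Let $C=4\sqrt{2\Delta}\,\exp(2\kappa(\delta+R))$. For all $n,m\in\mathbb N$,
$$
\sup_{t\in[0,\delta]}\mathsf{IGW}(\bar\rho_n(t),\bar\rho_m(t))\le C\big(\sqrt{\delta/n}+\sqrt{\delta/m}\big). \tag{7}
$$

*Proof.* By the triangle inequality, it suffices to show that $\bar\rho_n$ stays within $C\sqrt\tau$ of $\bar\rho_{nm}$, where $\tau=\delta/n$. Let $(\mu_i)$ and $(\sigma_j)$ be the corresponding discrete solutions, with steps $\tau$ and $\tau/m$. Put
$$
e_i=\mathsf{IGW}(\mu_i,\sigma_{im}),\qquad f_i=\mathsf F(\sigma_{im}),\qquad h=\sqrt{2\tau\Delta}.
$$
Let $b_i$ be the total length of the $m$ fine steps from $\sigma_{(i-1)m}$ to $\sigma_{im}$. By (6), we have $a_i,b_i\le h$ and $\sum_i(a_i+b_i)\le2R$.

Apply Lemma 4.2 to the $i$th coarse step with $\nu=\sigma_{(i-1)m}$, and to each of the $m$ fine steps with $\nu=\mu_i$. In every application, the triangle inequality gives
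$$
a+r\le e_{i-1}+a_i+b_i\le e_{i-1}+2h.
$$
The coarse step gives the first inequality below. Summing over the fine steps, and using $\mathsf F(\sigma_j)\ge f_i$ for $j\le im$, gives the second:
$$
\begin{aligned}
\mathsf{IGW}(\mu_i,\sigma_{(i-1)m})^2-e_{i-1}^2&\le2\tau\big(f_{i-1}-\mathsf F(\mu_i)\big)+\kappa(\tau+a_i)(e_{i-1}+2h)^2,\\
e_i^2-\mathsf{IGW}(\mu_i,\sigma_{(i-1)m})^2&\le2\tau\big(\mathsf F(\mu_i)-f_i\big)+\kappa(\tau+b_i)(e_{i-1}+2h)^2 .
\end{aligned}
$$
When these are added, the mixed distance and $\mathsf F(\mu_i)$ cancel. With $u_i=e_i^2+4h^2$, we have $(e_i+2h)^2\le2u_i$, and so
$$
u_i\le\big(1+2\kappa(2\tau+a_i+b_i)\big)u_{i-1}+2\tau(f_{i-1}-f_i).
$$
Here $u_0=4h^2$, and the terms $2\tau(f_{i-1}-f_i)$ are nonnegative with sum at most $h^2$. Iteration gives
$$
u_i\le5h^2\exp(4\kappa(\delta+R)).
$$
For $t\in((i-1)\tau,i\tau]$, we conclude that $\mathsf{IGW}(\bar\rho_n(t),\bar\rho_{nm}(t))\le e_i+b_i\le\sqrt{u_i}+h\le C\sqrt\tau$. ∎

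### 4.3. 2-Wasserstein convergence

*Proof of Theorem 4.1(1).* Fix $t$ and $n$. By (7) and Lemma 3.1, every $\bar\rho_m(t)$ with $m\ge n$ lies within $\mathsf W_2$-distance $2C\sqrt{\delta/(cn)}$ of the orbit $\{O_\sharp\bar\rho_n(t):O\in\mathrm O(d)\}$. This orbit is $\mathsf W_2$-compact. Since $n$ is arbitrary, the sequence $(\bar\rho_m(t))_m$ is totally bounded, and hence relatively compact.

By (6), we also have
$$
\mathsf W_2(\bar\rho_n(s),\bar\rho_n(t))\le\sqrt{2\Delta(|t-s|+\tau)/c}. \tag{8}
$$
Choose a diagonal subsequence that converges at all rational times in $[0,\delta]$. By (8), it is uniformly Cauchy in $\mathsf W_2$ and its limit $\rho$ is continuous. The limit satisfies $\rho_0=\mu_0$, $\mathsf F(\rho_t)\le\mathsf F(\mu_0)$, and $\Sigma_{\rho_t}\succeq cI$. Letting $m\to\infty$ along this subsequence in (7) gives the error bound for every $n$. ∎

From now on, $n$ runs along this subsequence. By Lemma 4.1 and Assumption 2, $\nabla\delta\mathsf F(\rho_t)\in\mathcal I_{\rho_t}$, so (5) defines $v_t$ for every $t$.

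### 4.4. Discrete-time optimality condition

Define the discrete velocity $w_i(y)=\tau^{-1}\mathbb E[Y_i-X_i\mid Y_i=y]$, and set $L_i=L_{\mu_i}(w_i)$.

**Proposition 4.3 (First-order optimality).** The matrix $L_i$ is symmetric, and
$$
\xi_i:=-\mathcal L_{\mu_i}[w_i]+2\tau L_iw_i\in\partial\mathsf F(\mu_i).
$$

*Proof.* Write $(X,Y)=(X_i,Y_i)$ and $A=\mathbb E[XY^\top]=A^\top$. Then $\tau L_i=\Sigma_Y-A$ is symmetric.

Let $\zeta\in L^2(\mu_i;\mathbb R^d)$ and $H=\zeta(Y)$. We have $G_{Y+H}=G_Y+\langle H,Y'\rangle+\langle Y,H'\rangle+G_H$. By (2), as $\|H\|_2\to0$,
$$
\begin{aligned}
\|G_{Y+H}-G_X\|_2^2-a_i^2&=4\,\mathbb E\big[(G_Y-G_X)\langle H,Y'\rangle\big]+O(\|H\|_2^2)\\
&=4\,\mathbb E\langle H,\Sigma_YY-AX\rangle+O(\|H\|_2^2).
\end{aligned}
$$
Moreover,
$$
\mathbb E[\Sigma_YY-AX\mid Y]=\tau\big(L_iY+Aw_i(Y)\big)=-\tfrac\tau2\,\xi_i(Y).
$$
Minimality of $\mu_i$ in (4) now gives
$$
\mathsf F((\mathrm{id}+\zeta)_\sharp\mu_i)-\mathsf F(\mu_i)\ge\frac{a_i^2-\|G_{Y+H}-G_X\|_2^2}{2\tau}=\int\langle\xi_i,\zeta\rangle\,d\mu_i+O(\|\zeta\|_{\mu_i}^2).\qquad∎
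$$

### 4.5. Convergence of the gradient flow equation

For $t\in(0,\delta]$, set
$$
\bar w_n(t)=w_{\lceil t/\tau\rceil},\qquad N_n(t)=\|\bar w_n(t)\|_{\bar\rho_n(t)},\qquad N(t)=\liminf_nN_n(t).
$$
Jensen's inequality, (6), and Fatou's lemma give
$$
\int_0^\delta N_n^2\,dt\le\frac1\tau\sum_{i=1}^n\|Y_i-X_i\|_2^2\le\frac{2\Delta}c,\qquad \int_0^\delta N^2\,dt\le\frac{2\Delta}c. \tag{9}
$$

**Proposition 4.4 (Limit at a fixed time).** Fix $t\in(0,\delta]$. Along any subsequence on which $N_n(t)$ is bounded, $\bar w_n(t)$ converges weakly to $v_t$. Moreover, $\|v_t\|_{\rho_t}\le N(t)$.

*Proof.* By Lemma 2.1, every further subsequence has a subsequence converging weakly to some $u$, with test fields of linear growth allowed. Along it, with $i=\lceil t/\tau\rceil$, we have $L_i\to L_{\rho_t}(u)$ and $\Sigma_{\mu_i}\to\Sigma_{\rho_t}$. Thus $u\in\mathcal I_{\rho_t}$, and the fields $\xi_i$ converge weakly to $-\mathcal L_{\rho_t}[u]$ with bounded norms.

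The energies lie in $[\mathsf F^\star,\mathsf F(\mu_0)]$, so we may assume that they converge. Regularity and Assumption 2 give $-\mathcal L_{\rho_t}[u]=\nabla\delta\mathsf F(\rho_t)$. Hence $u=v_t$ by Lemma 4.1, which proves the convergence. If $N(t)<\infty$, the norm bound follows from Lemma 2.1 along a subsequence with $N_n(t)\to N(t)$. ∎

*Proof of Theorem 4.1(2).* For $\zeta\in C_c^\infty([0,\delta]\times\mathbb R^d;\mathbb R^d)$, put
$$
p_n(t)=\int\langle\zeta(t,\cdot),\bar w_n(t)\rangle\,d\bar\rho_n(t),\qquad p(t)=\int\langle\zeta(t,\cdot),v_t\rangle\,d\rho_t .
$$
By (9), $N(t)<\infty$ for almost every $t$. At every such $t$, and for every $\varepsilon>0$,
$$
\liminf_n\big(p_n(t)+\varepsilon N_n(t)^2\big)=p(t)+\varepsilon N(t)^2. \tag{10}
$$
Indeed, along subsequences with $N_n(t)$ bounded, $p_n(t)\to p(t)$ by Proposition 4.4. Along subsequences with $N_n(t)\to\infty$, the expression in parentheses tends to $+\infty$, because $|p_n|\le\|\zeta\|_\infty N_n$.

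By (10), $p$ is measurable. It is integrable because $|p|\le\|\zeta\|_\infty N$. Since $p_n+\varepsilon N_n^2\ge-\|\zeta\|_\infty^2/(4\varepsilon)$, Fatou's lemma and (9) give
$$
\int_0^\delta p\,dt\le\liminf_n\int_0^\delta p_n\,dt+\frac{2\varepsilon\Delta}c .
$$
Let $\varepsilon\to0$, and apply the same bound to $-\zeta$. We obtain
$$
\int_0^\delta p_n\,dt\to\int_0^\delta p\,dt. \tag{11}
$$

Since $\|v_t\|_{\rho_t}\le N(t)$, the functional $\zeta\mapsto\int_0^\delta p\,dt$ is bounded in the norm of $L^2(d\rho_t\,dt)$. It is therefore represented by a square-integrable Borel field. Testing with $\chi(t)\psi(x)$, for $\psi$ in a countable uniformly dense subset of $C_c^\infty$, shows that this field equals $v_t$ for almost every $t$. So $v$ has a jointly measurable, square-integrable version.

Finally, let $g\in C_c^\infty([0,\delta]\times\mathbb R^d)$, take $\zeta=\nabla g$, and write $t_i=i\tau$. Taylor's formula at $Y_i$ and the Lipschitz continuity of $\nabla g$ in time give
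$$
\mathbb E\big[g(t_{i-1},Y_i)-g(t_{i-1},X_i)\big]=\int_{t_{i-1}}^{t_i}p_n\,dt+O\big(\tau^2+\|Y_i-X_i\|_2^2\big),
$$
with a constant depending only on $g$. Add the identity
$$
\mathbb E\big[g(t_i,Y_i)-g(t_{i-1},Y_i)\big]=\int_{t_{i-1}}^{t_i}\!\int\partial_tg\,d\bar\rho_n(t)\,dt
$$
and sum over $i$. The left sides telescope, and the errors total $O(\tau)$ by (9). Passing to the limit by (11) and bounded convergence yields
$$
\int g(\delta,\cdot)\,d\rho_\delta-\int g(0,\cdot)\,d\mu_0=\int_0^\delta\!\!\int\big(\partial_tg+\langle\nabla g,v_t\rangle\big)\,d\rho_t\,dt .
$$
This is the continuity equation. ∎

## 5. Concluding Remarks

The only nonexplicit quantity in the error bound is $c$. When $R<\lambda_{\min}(\Sigma_{\mu_0})$, one may take $c=\lambda_{\min}(\Sigma_{\mu_0})-R$. Indeed, $\lambda_{\min}(\Sigma_X)$ is the $d$th largest eigenvalue of the integral operator with kernel $G_X$. By Weyl's inequality, it is 1-Lipschitz with respect to IGW. This covers the time range of [12, Proposition 4.1]. On that range, $C$ is therefore bounded in terms of $\Delta$, $\lambda$, and $\lambda_{\min}(\Sigma_{\mu_0})$ alone, as in [12].

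The proof needs only that $\partial\mathsf F(\mu)$ has *at most* one element. Under this weaker form of Assumption 2, the proof of Proposition 4.4 shows that $\partial\mathsf F(\rho_t)$ is nonempty whenever $N(t)<\infty$. Its unique element then defines $v_t$ for almost every $t$, and the continuity equation follows as before. This matters for entropies, whose subdifferential is empty at measures of infinite Fisher information.

## 6. Auxiliary Proofs

### 6.1. Proof of Lemma 2.1

The vector measures $u_k\nu_k$ have bounded total variation, so a subsequence converges against every $\zeta\in C_c(\mathbb R^d;\mathbb R^d)$. By the Cauchy-Schwarz inequality, the limit functional is bounded by $M\|\zeta\|_\nu$. The Riesz representation theorem provides $u$.

If $\zeta$ has linear growth, cutting it off outside the ball of radius $r$ changes $\int\langle\zeta,u_k\rangle d\nu_k$ by at most $\|u_k\|_{\nu_k}\big(\int_{\|x\|>r}\|\zeta\|^2d\nu_k\big)^{1/2}$. By uniform integrability, this tends to zero as $r\to\infty$, uniformly in $k$. The same estimate applies to $(u,\nu)$. ∎

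### 6.2. Proof of Lemma 3.1

Put $S=X+Y$ and $D=X-Y$, so that $2(G_X-G_Y)=\langle S,D'\rangle+\langle D,S'\rangle$. Alignment gives $\mathbb E[SD^\top]=\Sigma_X-\Sigma_Y$ and $\Sigma_S\succeq2cI$. By (1),
$$
2\|G_X-G_Y\|_2^2=\operatorname{tr}(\Sigma_S\Sigma_D)+\|\Sigma_X-\Sigma_Y\|_{\mathrm F}^2\ge2c\|D\|_2^2 .
$$
If $\|G_X-G_Y\|_2\le c$, then $\|D\|_2^2\le c$. Hence $2\mathbb E[XY^\top]=\Sigma_X+\Sigma_Y-\Sigma_D\succeq cI$. ∎

### 6.3. Proof of Lemma 4.1

Let $v\in\mathcal I_\mu$ and $L=L_\mu(v)$. Then $L_\mu(\mathcal L_\mu[v])=2(L\Sigma_\mu+\Sigma_\mu L)$ is symmetric, and
$$
\int\langle v,\mathcal L_\mu[v]\rangle\,d\mu=2\int\langle v,\Sigma_\mu v\rangle\,d\mu+2\|L\|_{\mathrm F}^2\ge2\lambda_{\min}(\Sigma_\mu)\|v\|_\mu^2 .
$$
Thus $\mathcal L_\mu$ is a bounded coercive operator on the Hilbert space $\mathcal I_\mu$. It is bijective by the Lax-Milgram theorem.

Let $\xi\in\partial\mathsf F(\mu)$ and let $S$ be a skew-symmetric matrix. Taking $\zeta(x)=(e^{sS}-I)x$ in Definition 2.1 and using invariance gives $0\ge s\operatorname{tr}(SL_\mu(\xi))+o(s)$. Since $s$ may have either sign, the trace vanishes for every such $S$. So $L_\mu(\xi)$ is symmetric. ∎

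### 6.4. Proof of Lemma 4.2

Suppose first that $a+r\ge c$. Since $\mathsf{IGW}(\mu_i,\nu)\le a+r$ and $\mathsf F(\mu_i)-\mathsf F(\nu)\le\Delta$,
$$
\mathsf{IGW}(\mu_i,\nu)^2-r^2+2\tau\big(\mathsf F(\mu_i)-\mathsf F(\nu)\big)\le2a(a+r)+2\tau\Delta\le\Big(\frac{2a}c+\frac{2\tau\Delta}{c^2}\Big)(a+r)^2 .
$$
This proves the claim in that case.

Suppose now that $a+r<c$. An orthogonal transformation of $\nu$ does not affect the claim, so we may assume that $(\mu_{i-1},\nu)$ has an aligned optimal pair $(X,Z)$. Glue it to $(X,Y)=(X_i,Y_i)$. By Lemma 3.1, both cross-covariance matrices are positive definite. The laws $\nu_s$ of $Y_s=(1-s)Y+sZ$ therefore form a generalized IGW geodesic from $\mu_i$ to $\nu$.

Put $P=G_Y-G_X$ and $Q=G_Z-G_Y$. Then $\|P\|_2=a$, $\|P+Q\|_2=r$, and
$$
G_{Y_s}-G_X=P+sQ-s(1-s)G_{Z-Y}.
$$
Compare $\mu_i$ with $\nu_s$ in (4) and use Assumption 1(iii):
$$
0\le2\tau s\big(\mathsf F(\nu)-\mathsf F(\mu_i)-\lambda(1-s)\|Q\|_2^2\big)+\|P+sQ-s(1-s)G_{Z-Y}\|_2^2-a^2 .
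$$
Divide by $s$ and let $s\downarrow0$:
$$
0\le2\tau\big(\mathsf F(\nu)-\mathsf F(\mu_i)\big)-2\tau\lambda\|Q\|_2^2+2\mathbb E[PQ]-2\mathbb E[P\,G_{Z-Y}]. \tag{12}
$$
We have $\mathsf{IGW}(\mu_i,\nu)\le\|Q\|_2\le a+r$. Together with (2) and Lemma 3.1, this bounds the last three terms:
$$
\begin{aligned}
-2\tau\lambda\|Q\|_2^2&\le2\tau|\lambda|(a+r)^2,\\
2\mathbb E[PQ]&=r^2-a^2-\|Q\|_2^2\le r^2-\mathsf{IGW}(\mu_i,\nu)^2,\\
-2\mathbb E[P\,G_{Z-Y}]&\le2a\big(\|Z-X\|_2+\|Y-X\|_2\big)^2\le2a(a+r)^2/c .
\end{aligned}
$$
Substituting into (12) proves the lemma. ∎

**Remark 6.1 (Modified geodesics).** Section 10.1 of [12] also considers convexity along
$$
Y_s=\big((1-s)A^{-1}+sB^{-1}\big)\big((1-s)AY+sBZ\big),\qquad A=\mathbb E[XY^\top],\quad B=\mathbb E[XZ^\top].
$$
The proof above covers this variant. With $M=A^{-1}B$, the initial velocity of the curve is $Z-Y+W$, where $W=(M-I)(Z-M^{-1}Y)$. In the case $a+r<c$, we have $A,B\succeq\frac c2I$ and $\|B-A\|_{\mathrm F}\le\|X\|_2\|Z-Y\|_2$. Hence $\|W\|_2=O((a+r)^2)$, uniformly on $\mathcal K$. The right side of (12) gains a term of size at most $4a\|Y\|_2\|W\|_2$, which only changes $\kappa$. Theorem 4.1 therefore also holds when Assumption 1(iii) is imposed along these curves instead.
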